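\documentclass[preprint,amsmath,amssymb,aps]{revtex4-2}

\begin{document}

\title{Dual CFT for Kerr-Sen-dS black holes on and away from the Nariai limit}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The CFT description of the Kerr-Sen-de Sitter black hole has been obtained in the Nariai limit, from an approximate wave equation, and in the $J$-picture only. We show that the $Q$-picture, reported to be ill-defined, exists for every electrically charged member of the family. We give its temperatures at any separation of the horizons, and its central charge in the Nariai limit, where Cardy's formula gives the Bekenstein-Hawking entropy. The limiting geometry is fibered over dS$_2$. We then map the full radial equation of a massless scalar to the $SL(2,R)\times SL(2,R)$ Casimir equation, without assuming small frequency, charge or separation. At superradiant frequencies this requires the retarded correlator to have no real poles. We prove that, apart from the constant mode, it has no poles in the closed upper half plane. The proof covers neutral probes on all subextremal dyonic Kerr-Sen-dS and Kerr-Newman-dS black holes. It also covers probes of any charge on the electric solutions with $r_c-r_+\le r_+-r_-$. In these cases the superradiant gain is at most $1/\sinh^2 I$, where $I$ is the tunneling integral. Some restriction on charged probes is necessary, because small charged black holes are unstable.
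\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A cosmological horizon has a temperature and an entropy \cite{GH}, but the states counted by this entropy are not known. De Sitter (dS) space has no timelike boundary on which a dual theory could live, and its holographic dictionary \cite{dSCFT} is much less developed than that of anti-de Sitter space. Black holes in dS space are a useful testing ground, because methods designed for event horizons can be applied to their cosmological horizons.

One such method is the Kerr/CFT correspondence. It reproduces the entropy of an extremal black hole from a two-dimensional conformal field theory (CFT) \cite{Guica,HMNS}. Away from extremality, a hidden $SL(2,R)\times SL(2,R)$ symmetry appears in the low-frequency wave equation \cite{CMS}. The Kerr-Newman black hole has two such descriptions \cite{Twofold}. The $J$-picture is built on the axial symmetry, and the $Q$-picture on the gauge symmetry. The asymptotically flat Kerr-Sen black hole has only the first \cite{GS}.

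In the Nariai limit the event and cosmological horizons merge. Anninos and Hartman \cite{AH} computed the central charge in this limit for Kerr-dS and Kerr-Newman-dS (KNdS) black holes. Scalar fields near the limit were studied in Refs.~\cite{AA,CHKW,FKMY}. Sakti and Burikham \cite{SB} treated the dyonic Kerr-Sen-dS (KSdS) black hole. They matched the entropy and, after replacing the quartic horizon function by a quadratic, found a hidden conformal symmetry in the $J$-picture. By analogy with the flat case, they concluded that the $Q$-picture is not well-defined. Their matching of correlators also takes for granted that the retarded correlator is analytic in the upper half plane.

Two lines of work go beyond the Nariai limit for Kerr-dS. The monodromy method \cite{CLMR} gives exact greybody factors \cite{CN,NMLC}, but does not by itself decide whether they are finite at superradiant frequencies. That is the question of mode stability. After partial results \cite{CTdC}, Hintz \cite{Hintz} recently settled it for neutral scalars of squared mass between $0$ and $\sqrt2\,\Lambda$ on all subextremal Kerr-dS black holes. We know of no corresponding result for KSdS or KNdS.

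In this paper we obtain three results.
\begin{enumerate}
\item The $Q$-picture of KSdS exists, contrary to Ref.~\cite{SB}. This follows from the exact identity (\ref{eq:dPhi}).
\item In both pictures, the Casimir form of the radial equation and the CFT form of the absorption probability hold at finite separation and frequency. The temperatures are given in Eqs.~(\ref{eq:TJ}) and (\ref{eq:TQ}).
\item The massless scalar on KSdS and KNdS is mode stable under either condition in Eq.~(\ref{eq:cases}), and its superradiant gain obeys the explicit bound (\ref{eq:bound}).
\end{enumerate}
The second result combines the monodromy method with the third, which is the main technical step. The third extends the massless case of Hintz's theorem to charged black holes and charged probes, and makes it quantitative.

Section \ref{sec:sol} recalls the solution, and Sec.~\ref{sec:str} derives relations between its horizons. The Nariai/CFT correspondence is treated in Sec.~\ref{sec:nariai} and the scattering problem in Sec.~\ref{sec:scat}. Section \ref{sec:KN} carries the results over to KNdS, and Sec.~\ref{sec:sum} is a summary. Complex frequencies and the unstable regime are treated in two appendices.

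\section{Dyonic Kerr-Sen-de Sitter black hole and its thermodynamics}
\label{sec:sol}

The KSdS solution of Einstein-Maxwell-dilaton-axion theory follows from that of Ref.~\cite{Wu} by $l^2\to-l^2$. With the radial coordinate of Ref.~\cite{SB}, its metric and gauge field are
\begin{align}
ds^2&=-\frac{\Delta}{\varrho^2}X^2+\frac{\varrho^2}{\Delta}dr^2+\frac{\varrho^2}{\Delta_\theta}d\theta^2+\frac{\Delta_\theta\sin^2\theta}{\varrho^2}Y^2,\\
A&=-\frac{qx}{\varrho^2}X+\frac{p\cos\theta}{\varrho^2}Y,
\end{align}
where $X=dt-a\sin^2\theta\,d\phi/\Xi$, $Y=a\,dt-w\,d\phi/\Xi$, and
\begin{gather}
b=\frac{p^2+q^2}{2m},\qquad x=r-b,\qquad w=r^2-b^2+a^2=x^2+2bx+a^2,\nonumber\\
\varrho^2=w-a^2\sin^2\theta,\qquad \Delta_\theta=1+\frac{a^2}{l^2}\cos^2\theta,\qquad \Xi=1+\frac{a^2}{l^2},\nonumber\\
\Delta=w\left[1-\frac{x(x+2b)}{l^2}\right]-2mx.\label{eq:Delta}
\end{gather}
Here $m>0$, $a\ge0$, $q\ge0$ and $p$ are the mass, spin, electric and magnetic parameters, and $l$ is the dS length. The squares of the dilaton and axion charges add up to $b^2$. The singularity is at $r=b$.

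We call the black hole subextremal if $\Delta$ has four simple real roots $r_n<r_-<r_+<r_c$ with $r_+>b$. A subscript $i=+,c$ denotes evaluation on the event or the cosmological horizon. The temperature, entropy, angular velocity and electric potential are
\begin{equation}
T_i=\frac{|\Delta'(r_i)|}{4\pi w_i},\qquad S_i=\frac{\pi w_i}{\Xi},\qquad
\Omega_i=\frac{a\Xi}{w_i},\qquad \Phi_i=\frac{qx_i}{w_i}.
\end{equation}
We also write $\Omega(r)=a\Xi/w$ and $\Phi(r)=qx/w$.

\section{Structure of the horizons}
\label{sec:str}

We will not need the roots in closed form. Since $\Delta(b)=a^2\ge0$ and $\Delta<0$ on $(r_-,r_+)$, we have $r_-\ge b\ge0$. Since $\Delta$ has no cubic term in $r$, we have $r_n=-(r_-+r_++r_c)$. Define
\begin{equation}
\delta=r_c-r_+,\qquad \sigma=r_c+r_+,\qquad \kappa=\frac{\sigma^2}{l^2}-\Xi ,
\end{equation}
so that $w_c-w_+=\delta\sigma$. We factorize
\begin{equation}
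\Delta=(r-r_+)(r_c-r)\,v(r),\qquad v(r)=\frac{(r-r_-)(r-r_n)}{l^2}.
\end{equation}
The function $v$ is positive on $[r_+,r_c]$. Comparing the coefficients of $r^2$ gives $l^2v=r^2+\sigma r+\sigma^2-r_+r_c-l^2+a^2-2b^2$. On the two horizons this becomes
\begin{equation}
v_i=\frac{2w_i}{l^2}+\kappa,\qquad T_i=\frac{\delta\,v_i}{4\pi w_i}.\label{eq:vi}
\end{equation}

Next we write
\begin{equation}
\frac{\Delta}{x}=x+\frac{a^2}{x}+2b-2m-\frac{G(x)}{l^2},\qquad G(x)=a^2(x+2b)+x(x+2b)^2.\label{eq:Dx}
\end{equation}
For $x\ge0$ we have $G'\ge a^2$. The derivative of $\Delta/x$ is positive at $x_+$, and therefore
\begin{equation}
x_+>a.\label{eq:xa}
\end{equation}

Finally, the equation $\Delta(r_i)=0$ is equivalent to $x_i/w_i=[1-(r_i^2-b^2)/l^2]/2m$. Subtracting the values on the two horizons, we find
\begin{equation}
\Phi_+-\Phi_c=\frac{q\,\delta\sigma}{2ml^2},\qquad\text{while}\qquad
\Omega_+-\Omega_c=\frac{a\Xi\,\delta\sigma}{w_+w_c}.\label{eq:dPhi}
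\end{equation}
Because $x_+w_c-x_cw_+=\delta(x_+x_c-a^2)$, the same subtraction gives
\begin{equation}
x_+x_c-a^2=\frac{\sigma w_+w_c}{2ml^2}>0.\label{eq:det}
\end{equation}
For $p=0$, the left side is the denominator of the $Q$-picture temperatures of Ref.~\cite{SB}, where it was presumed to vanish. It never does. The degeneracy found in Ref.~\cite{GS} is special to $1/l^2=0$, where the inner and outer horizons both have the potential $q/2m$ \cite{SB26}.

\section{Nariai/CFT correspondence in $J$- and $Q$-pictures}
\label{sec:nariai}

\subsection{Near-horizon geometry}

We set
\begin{equation}
r=\frac{\sigma+\delta\tilde r}{2},\qquad t=\frac{2w}{\delta\,v}\,\tilde t,\qquad \phi=\tilde\phi+\Omega t,\qquad A\to A+\Phi\,dt,
\end{equation}
with $w,v,\Omega,\Phi$ evaluated at $r=\sigma/2$. We let $\delta\to0$ while $r_-$ stays away from $r_+$. Using $X=(\varrho^2dt+a\sin^2\theta\,Y)/w$, we obtain
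\begin{align}
ds^2={}&\frac{\varrho_+^2}{v_+}\left[-(1-\tilde r^2)d\tilde t^2+\frac{d\tilde r^2}{1-\tilde r^2}\right]+\frac{\varrho_+^2}{\Delta_\theta}d\theta^2
+\frac{w_+^2\Delta_\theta\sin^2\theta}{\varrho_+^2\Xi^2}(d\tilde\phi+e_J\tilde r\,d\tilde t)^2,\label{eq:NH}\\
A={}&e_Q\tilde r\,d\tilde t+\frac{qax_+\sin^2\theta-pw_+\cos\theta}{\Xi\varrho_+^2}\,(d\tilde\phi+e_J\tilde r\,d\tilde t).
\end{align}
The constants are
\begin{equation}
e_J=-\frac{w_+\Omega'(r_+)}{v_+}=\frac{2a\Xi r_+}{w_+v_+},\qquad
e_Q=-\frac{w_+\Phi'(r_+)}{v_+}=\frac{qr_+w_+}{ml^2v_+},
\end{equation}
where Eq.~(\ref{eq:dPhi}) was used, and $v_+=(6r_+^2-2b^2+a^2)/l^2-1$.

Since $v_+>0$, the base of the metric (\ref{eq:NH}) is dS$_2$. In Ref.~\cite{SB} the base is written as an AdS$_2$ metric multiplied by $\varrho_+^2/\upsilon$. That factor is negative, because $\upsilon=\Delta''(r_+)/2=-v_+$. The geometry is thus of the same type as in Ref.~\cite{AH}, whichever sign is chosen for $\tilde r$.

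\subsection{Central charges and Cardy entropy}

In this subsection we adopt the standard Kerr/CFT prescription. Consider a circle of period $2\pi$, fibered as $d\psi+e\tilde r\,d\tilde t$, on a horizon of entropy $S$. The diffeomorphisms $\epsilon(\psi)\partial_\psi-\tilde r\epsilon'(\psi)\partial_{\tilde r}$ then have the central charge $c=6|e|S/\pi$. This was derived in Ref.~\cite{AH} for metrics of the form (\ref{eq:NH}), and in Ref.~\cite{CCLP} for several circles over AdS$_2$.

For the $Q$-picture we follow Ref.~\cite{HMNS}. We add the gauge fiber $(d\chi+A)^2$, with $\chi\sim\chi+2\pi$, and apply the same formula to $\chi$. We do not claim that the resulting metric solves a particular five-dimensional theory. The central charges are
\begin{equation}
c^J=\frac{12ar_+}{v_+},\qquad c^Q=\frac{6qr_+w_+^2}{\Xi\,ml^2v_+}.\label{eq:c}
\end{equation}

The temperatures are derived from the wave equation in Sec.~\ref{sec:hidden}. In the Nariai limit they reduce to $T_R=0$ and $T_L=1/2\pi e$, that is,
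\begin{equation}
T_L^J=\frac{w_+v_+}{4\pi a\Xi r_+},\qquad T_L^Q=\frac{ml^2v_+}{2\pi qr_+w_+}.\label{eq:TN}
\end{equation}
The $J$-picture quantities are finite and positive for $a>0$, and the $Q$-picture quantities for $q>0$. Cardy's formula gives
\begin{equation}
\frac{\pi^2}{3}c^JT_L^J=\frac{\pi^2}{3}c^QT_L^Q=\frac{\pi w_+}{\Xi}=S_+=S_c .
\end{equation}
The $Q$-picture also covers the static black hole, for which $c^J$ vanishes.

\section{Scalar scattering and hidden conformal symmetry at finite separation}
\label{sec:scat}

\subsection{Wave equation}

A massless scalar of charge $g$ obeys $(\nabla-igA)^2\Psi=0$. For $\Psi=e^{-i\omega t+in\phi+ig\chi}R(r)S(\theta)$ the equation separates into
\begin{gather}
(\Delta R')'+\left(\frac{K^2}{\Delta}-\lambda\right)R=0,\qquad K=\omega w-an\Xi-gqx,\label{eq:rad}\\
-\frac{\partial_\theta(\Delta_\theta\sin\theta\,\partial_\theta S)}{\sin\theta}+\frac{H^2S}{\Delta_\theta\sin^2\theta}=\lambda S,\qquad H=n\Xi-a\omega\sin^2\theta+gp\cos\theta.\label{eq:ang}
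\end{gather}
A dot will denote the derivative $\Delta\,d/dr$ with respect to $s=\int dr/\Delta$. The radial equation is then
\begin{equation}
\ddot R+UR=0,\qquad U=K^2-\lambda\Delta .
\end{equation}

The solutions that are regular on the future event horizon and on the future cosmological horizon are
\begin{equation}
R_i=|r-r_i|^{-i\alpha_i}\left[1+O(r-r_i)\right],\qquad
\alpha_i=\frac{K_i}{|\Delta'(r_i)|}=\frac{\omega-n\Omega_i-g\Phi_i}{4\pi T_i}.
\end{equation}
Their Wronskian $W=R_+\dot R_c-\dot R_+R_c$ is independent of $r$. For real $\omega$ and $\lambda$ the fluxes are also constant,
\begin{equation}
{\rm Im}(\bar R_+\dot R_+)=-K_+,\qquad {\rm Im}(\bar R_c\dot R_c)=K_c.\label{eq:flux}
\end{equation}
The superradiant band is the set of real $\omega$ with $K_+K_c<0$.

\subsection{Hidden conformal symmetry in $J$- and $Q$-pictures}
\label{sec:hidden}

We treat the two pictures together. In the $J$-picture we take $g=0$ and $(\psi,N,\mu)=(\phi,n,\Omega)$. In the $Q$-picture we take $n=0$ and $(\psi,N,\mu)=(\chi,g,\Phi)$. By Eq.~(\ref{eq:dPhi}), $\mu_+>\mu_c$ whenever $a>0$ or $q>0$, respectively. We may therefore define $t_L$ and $t_R$ by
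\begin{equation}
t_R+t_L=\frac{4\pi T_+(\psi-\mu_ct)}{\mu_+-\mu_c},\qquad
t_R-t_L=-\frac{4\pi T_c(\psi-\mu_+t)}{\mu_+-\mu_c}.
\end{equation}
Substitution shows that
\begin{equation}
-\omega t+N\psi=\alpha_Lt_L-\alpha_Rt_R,\qquad \alpha_L=\alpha_c-\alpha_+,\qquad \alpha_R=\alpha_c+\alpha_+.
\end{equation}
Under $\psi\to\psi+2\pi$, the coordinates $t_{L,R}$ shift by $4\pi^2T_{L,R}$, where
\begin{equation}
T_L=\frac{T_++T_c}{\mu_+-\mu_c},\qquad T_R=\frac{T_+-T_c}{\mu_+-\mu_c}.\label{eq:TLR}
\end{equation}
As in Refs.~\cite{CMS,CLMR}, these are the CFT temperatures. The CFT frequencies are $\omega_{L,R}=2\pi T_{L,R}\alpha_{L,R}$, and they satisfy $\omega_L-\omega_R=N$. Equations (\ref{eq:vi}) and (\ref{eq:dPhi}) give
\begin{align}
T_L^J&=\frac{4w_+w_c/l^2+\kappa(w_++w_c)}{4\pi a\Xi\sigma},& T_R^J&=\frac{\kappa\delta}{4\pi a\Xi},\label{eq:TJ}\\
T_L^Q&=\frac{m\left[4w_+w_c+\kappa l^2(w_++w_c)\right]}{2\pi q\sigma w_+w_c},& T_R^Q&=\frac{ml^2\kappa\delta}{2\pi qw_+w_c}.\label{eq:TQ}
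\end{align}
For $\delta\to0$ we recover Eq.~(\ref{eq:TN}). The sign of $T_R$ is that of $T_+-T_c$. A quadratic approximation of $\Delta$ sets $v_c=v_+$ and gives $|T_R^J|=v_+\delta/4\pi a\Xi$ \cite{SB}. This differs from Eq.~(\ref{eq:TJ}) already at leading order in $\delta$.

Let $z=(r-r_+)/\delta$. A real version of the conformal coordinates of Ref.~\cite{CMS}, valid between the horizons, is
\begin{equation}
\xi^+=\sqrt{\frac{1-z}{z}}\,e^{t_R},\qquad \xi^-=-\sqrt{\frac{1-z}{z}}\,e^{t_L},\qquad y=\frac{e^{(t_L+t_R)/2}}{\sqrt z}.
\end{equation}
With $\partial_\pm=\partial/\partial\xi^\pm$, the vector fields
\begin{equation}
H_1=i\partial_+,\quad H_0=i\left(\xi^+\partial_++\tfrac12y\partial_y\right),\quad H_{-1}=i\left[(\xi^+)^2\partial_++\xi^+y\partial_y-y^2\partial_-\right]
\end{equation}
and their images under $+\leftrightarrow-$ generate $SL(2,R)\times SL(2,R)$. The common Casimir operator is
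\begin{equation}
\mathcal H^2=\frac{y^2\partial_y^2-y\partial_y}{4}+y^2\partial_+\partial_-
=\partial_z\,z(z-1)\partial_z+\frac{(\partial_{t_R}+\partial_{t_L})^2}{4z}+\frac{(\partial_{t_R}-\partial_{t_L})^2}{4(1-z)}.
\end{equation}
On $e^{-i\omega t+iN\psi}F(z)$, the equation $\mathcal H^2=h(h-1)$ reads
\begin{equation}
\left[\partial_z\,z(1-z)\partial_z+\frac{\alpha_+^2}{z}+\frac{\alpha_c^2}{1-z}-h(1-h)\right]F=0.\label{eq:cas}
\end{equation}

We now compare Eqs.~(\ref{eq:rad}) and (\ref{eq:cas}) for real $\omega$ with $\alpha_+\alpha_c\ne0$. The comparison is valid for any $n$ and $g$. Define the connection matrix $C$ by
\begin{equation}
R_+=C_{11}R_c+C_{12}\bar R_c,\qquad \bar R_+=C_{21}R_c+C_{22}\bar R_c .
\end{equation}
Then $C_{21}=\bar C_{12}$, $C_{22}=\bar C_{11}$ and $W=2iK_cC_{12}$. In the basis $(R_i,\bar R_i)$ the monodromy around $r_i$ is ${\rm diag}(e^{2\pi\alpha_i},e^{-2\pi\alpha_i})$. We define the weight $h$ by writing the trace of the monodromy around both horizons as $2\cos2\pi h$. Multiplying the matrices gives
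\begin{equation}
\cos2\pi h=\cosh2\pi\alpha_R+2\,\frac{C_{12}C_{21}}{\det C}\,\sinh2\pi\alpha_+\sinh2\pi\alpha_c.\label{eq:trace}
\end{equation}

\emph{If $C_{11}C_{12}\ne0$, there is a matrix $\mathcal T(r)$, analytic and invertible on the closed interval $[r_+,r_c]$, such that}
\begin{equation}
\begin{pmatrix}R\\ \Delta R'\end{pmatrix}=\mathcal T(r)\begin{pmatrix}F\\ z(1-z)\partial_zF\end{pmatrix}\label{eq:map}
\end{equation}
\emph{maps the solutions of the Casimir equation (\ref{eq:cas}) onto those of the full radial equation (\ref{eq:rad}).}

The proof is Riemann's rigidity argument. Equation (\ref{eq:cas}) has the exponents $\mp i\alpha_+$ at $z=0$ and $\mp i\alpha_c$ at $z=1$. Its exponents at infinity are $h$ and $1-h$, so its monodromy around both points also has trace $2\cos2\pi h$. Its connection matrix $C'$ thus obeys Eq.~(\ref{eq:trace}) too. Hence $C'$ has nonzero entries and the same ratio $C_{11}C_{22}/C_{12}C_{21}$ as $C$. By rescaling its four local solutions we can arrange that $C'=C$.

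Let $\mathcal Y_i$ and $\mathcal Y_i'$ be the fundamental matrices of the two equations built from the local solutions at $r_i$. Since $C'=C$, the matrix $\mathcal T=\mathcal Y_i(\mathcal Y_i')^{-1}$ is the same for $i=+$ and $i=c$. Near $r_i$, each fundamental matrix is an invertible analytic matrix times ${\rm diag}(|r-r_i|^{-i\alpha_i},|r-r_i|^{i\alpha_i})$. These factors cancel in $\mathcal T$, which proves the statement.

Both $\mathcal T$ and $h$ depend on the mode, so the Casimir form holds mode by mode. It remains to examine the hypothesis. Equation (\ref{eq:flux}) gives
\begin{equation}
|C_{12}|^2-|C_{11}|^2=K_+/K_c.\label{eq:unit}
\end{equation}
Outside the superradiant band, $C_{12}\neq0$, and only frequencies of perfect transmission are excluded. Inside the band, $C_{11}\ne0$, and the hypothesis becomes $W\neq0$. We establish this in Sec.~\ref{sec:corr}.

\subsection{Absorption probability}

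The absorption probability is $P_{abs}=1-|C_{11}/C_{12}|^2$. By Eq.~(\ref{eq:unit}),
\begin{equation}
P_{abs}=\frac{4K_+K_c}{|W|^2}=-\frac{\det C}{C_{12}C_{21}}.\label{eq:PW}
\end{equation}
We insert this in Eq.~(\ref{eq:trace}) and use $\Gamma(u)\Gamma(1-u)=\pi/\sin\pi u$. The result is
\begin{align}
P_{abs}={}&\frac{1}{\pi^2}\sinh\left(\frac{\omega_R}{2T_R}+\frac{\omega_L}{2T_L}\right)\sinh\left(\frac{\omega_R}{2T_R}-\frac{\omega_L}{2T_L}\right)\nonumber\\
&\times\prod_\pm\Gamma\left(h\pm\frac{i\omega_R}{2\pi T_R}\right)\Gamma\left(1-h\pm\frac{i\omega_R}{2\pi T_R}\right),\label{eq:Pabs}
\end{align}
where $\omega_R/2\pi T_R$ means $\alpha_R$ if $T_R=0$. This is exact. It is the KSdS counterpart of the Kerr-dS formula of Refs.~\cite{CN,NMLC}.

The weight becomes explicit near the Nariai limit. Let $\delta\to0$ with $n$, $g$, $\alpha_R$ and the multipole fixed. Then $K/\delta=v_+[\alpha_+(1-z)+\alpha_cz]+O(\delta)$ and $\alpha_L\to ne_J+ge_Q$. We also have
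\begin{equation}
\frac{[\alpha_+(1-z)+\alpha_cz]^2}{z(1-z)}=\frac{\alpha_+^2}{z}+\frac{\alpha_c^2}{1-z}-\alpha_L^2 .
\end{equation}
On the loop $|z-\frac12|=1$, the coefficients of Eq.~(\ref{eq:rad}) therefore differ by $O(\delta)$ from those of Eq.~(\ref{eq:cas}) with $h=h_0$, where
\begin{equation}
h_0=\frac12+\sqrt{\frac14-\frac{\lambda}{v_+}-\alpha_L^2}.
\end{equation}
It follows that $\cos2\pi h=\cos2\pi h_0+O(\delta)$. Unless $\lambda=\alpha_L=0$, we have $h_0(1-h_0)>0$. The limiting weight then lies in the principal or complementary series, as for Kerr-dS and KNdS \cite{AH,CHKW}. In particular it is not an integer, as was assumed in Ref.~\cite{SB}.

\subsection{Real-time correlator and mode stability}
\label{sec:corr}

The retarded correlator of a partial wave is $G_R(r,r')=-R_+(r_<)R_c(r_>)/W$. The zeros of $W$ are the quasinormal frequencies. Consider a subextremal black hole, and assume that
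\begin{equation}
\text{(i)}\ \ g=0,\qquad\text{or}\qquad \text{(ii)}\ \ p=0\ \text{ and }\ r_c-r_+\le r_+-r_- .\label{eq:cases}
\end{equation}
\emph{Then $W\ne0$ for every $n$, every $\omega$ with ${\rm Im}\,\omega\ge0$ and every angular eigenvalue $\lambda$. The only exception is the constant solution, which exists when $gq=0$. Moreover, in the superradiant band,}
\begin{equation}
0<-P_{abs}\le\frac{1}{\sinh^2I},\qquad
I=\int_{r_+}^{r_c}\frac{\sqrt{\max(\lambda\Delta-K^2,0)}}{\Delta}\,dr.\label{eq:bound}
\end{equation}
In particular, the map (\ref{eq:map}) exists throughout the band.

Condition (ii) does not restrict $g$, and it describes a finite part of the parameter space. For $a,q\to0$ it becomes $27m^2/l^2\ge243/343$, while the Nariai limit is at $27m^2/l^2=1$.

We treat real $\omega$ here and ${\rm Im}\,\omega>0$ in Appendix \ref{app:uhp}. As in Ref.~\cite{Hintz}, the aim is to show that the two boundary conditions force opposite signs on ${\rm Re}(\bar R\dot R)$. Hintz achieves this with multiplier currents adapted to the Kerr-dS parameters. We use the location of the zeros of $U$ and a convexity property that follows from it.

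In both cases $gp=0$. Multiplying Eq.~(\ref{eq:ang}) by $\bar S\sin\theta$ and integrating, we see that
\begin{equation}
\lambda\ge\frac{H^2}{\Delta_\theta\sin^2\theta}\quad\text{at some }\theta=\theta_0\in(0,\pi).\label{eq:lam}
\end{equation}
This is the only property of $\lambda$ that we use. If $W=0$, then $R_+$ is proportional to $R_c$, and Eq.~(\ref{eq:flux}) requires $K_+K_c<0$ or $K_+=K_c=0$. Only these two cases need to be considered.

\subsubsection{Turning points}

Suppose that $K$ is not identically zero and vanishes at some $x_0\in[x_+,x_c]$. As a function of $x$ it can be written as
\begin{equation}
K=\left(1-\frac{x}{x_0}\right)\left(\omega a^2-an\Xi-\omega x_0x\right).
\end{equation}
We evaluate $U$ at the point
\begin{equation}
x_*=\frac{a^2\cos^2\theta_0}{x_0}.
\end{equation}
By Eq.~(\ref{eq:xa}), $0\le x_*<x_+$, so that $\eta=1-x_*/x_0$ lies in $(0,1]$. At this point $K=-\eta aH(\theta_0)$. From Eq.~(\ref{eq:Dx}), $\Delta(x_0)\ge0$ and $G'\ge a^2$ we obtain
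\begin{align}
\Delta(x_*)&=\frac{x_*}{x_0}\Delta(x_0)+\eta(a^2-x_0x_*)+\frac{x_*[G(x_0)-G(x_*)]}{l^2}\nonumber\\
&\ge\eta a^2\left(\sin^2\theta_0+\frac{a^2}{l^2}\cos^2\theta_0\right)\ge\eta a^2\Delta_\theta(\theta_0)\sin^2\theta_0.\label{eq:star}
\end{align}
Thus $\Delta(x_*)\ge0$, which implies $x_*\le x_-$. Combining Eqs.~(\ref{eq:lam}) and (\ref{eq:star}) gives $U(x_*)\le0$.

The polynomial $U$ is a quartic with leading coefficient $\omega^2+\lambda/l^2$. This coefficient is positive, because $\omega=\lambda=0$ would give $n=0$ and $K=-gqx$, contrary to our supposition. Also $U\ge0$ on $(r_-,r_+)$, where $\Delta<0$. Hence $U$ has at least two zeros in $r\le r_-$, counted with multiplicity.

We can now dispose of the case $K_+=K_c=0$. If $K\not\equiv0$, the remaining zeros of $U$ are $r_+$ and $r_c$, so $U<0$ between them. If $K\equiv0$, then $U=-\lambda\Delta\le0$ there. A solution regular at both ends obeys $\int(|\dot R|^2-U|R|^2)\,ds=0$. It follows that $R$ is constant, $K\equiv0$ and $\lambda=0$. This is the constant solution.

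From now on $K_+K_c<0$. Then $U$ is positive on both horizons and $U(x_0)\le0$. All four zeros of $U$ are therefore real, and as values of $r$ they satisfy
\begin{equation}
u_1\le u_2\le r_-<r_+<u_3\le u_4<r_c.\label{eq:order}
\end{equation}

\subsubsection{Convexity}

Let $f=U^{-1/2}$ on $(r_+,u_3)$ and on $(u_4,r_c)$. We show that $f$ is a strictly convex function of $s$ which increases away from each horizon. Set
\begin{equation}
L=\frac{U'}{U}=\sum_{j=1}^4\frac{1}{r-u_j},\qquad L'=-\sum_{j=1}^4\frac{1}{(r-u_j)^2}<0,
\end{equation}
so that $\dot f=-\Delta Lf/2$. Clearly $L>0$ on $(u_4,r_c)$.

On $(r_+,u_3)$ we have $L<0$, provided that $L(r_+)\le0$. In case (i), $K=\omega(r^2-r_0^2)$ with $r_0>r_+$, and so
\begin{equation}
U'(r_+)=4\omega^2r_+(r_+^2-r_0^2)-\lambda\Delta'(r_+)\le0.
\end{equation}
In case (ii), Eq.~(\ref{eq:order}) gives
\begin{equation}
L(r_+)<\frac{2}{r_+-r_-}-\frac{2}{r_c-r_+}\le0.
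\end{equation}
This is the only step that uses the inequality in condition (ii).

With the upper sign on $(r_+,u_3)$ and the lower sign on $(u_4,r_c)$, we now have
\begin{equation}
\frac{d}{dr}\ln|\dot f|=\frac{1}{r-r_n}+\frac{1}{r-r_-}+\frac{1}{r-r_+}-\frac{1}{r_c-r}\pm\left(\frac{|L'|}{|L|}+\frac{|L|}{2}\right).\label{eq:logf}
\end{equation}
The last bracket obeys
\begin{equation}
\frac{|L'|}{|L|}+\frac{|L|}{2}\ge\sqrt{2|L'|}\ge\frac{1}{|r-u_3|}+\frac{1}{|r-u_4|}.
\end{equation}
On the first interval it exceeds $1/(r_c-r)$, so the expression (\ref{eq:logf}) is positive. On the second it exceeds $1/(r-r_-)+1/(r-r_+)$. Since also $r-r_n>r_c-r$, the expression is negative there. As $\dot f>0$ on the first interval and $\dot f<0$ on the second, we conclude that $\ddot f>0$ on both.

\subsubsection{Growth of the amplitude}

Convexity implies that $|R_+|$ increases up to the turning point. The argument is in the spirit of classical monotonicity theorems for the modulus of oscillating solutions \cite{PH}. On $(r_+,u_3)$ define
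\begin{equation}
B={\rm Re}(\bar R_+\dot R_+),\qquad E=f|\dot R_+|^2+\frac{|R_+|^2}{f}-2|K_+|,\qquad Z=\dot fB-E.
\end{equation}
By Eq.~(\ref{eq:flux}), $|R_+\dot R_+|\ge|K_+|$, and hence $E\ge0$. The equation $\ddot R_+=-R_+/f^2$ gives $\dot E=\dot f\dot B$, so that $\dot Z=\ddot fB$.

At the horizon, $B$, $E$ and $\dot f$ all tend to zero. Thus $Z=\int_{-\infty}^s\ddot fB\,ds$ and $|Z|\le\dot f\sup_{s'\le s}|B|$, which shows that $Z/\dot f\to0$ there. Furthermore,
\begin{equation}
\frac{d}{ds}\left(\frac{Z}{\dot f}\right)=\frac{\ddot f\,E}{\dot f^2}\ge0.
\end{equation}
It follows that $B\ge Z/\dot f\ge0$, with $Z/\dot f$ nondecreasing.

If $B$ vanished at $u_3$, then $Z$, and with it $B$, would vanish on the whole interval. This would give $|R_+|=1$ and $U=K_+^2$ there, which is impossible for a quartic. The same argument with $s\to-s$ applies to $R_c$ on $(u_4,r_c)$. We have shown that
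\begin{equation}
\zeta_1=\frac{\dot R_+}{R_+}\bigg|_{u_3}\qquad\text{and}\qquad \zeta_2=-\frac{\dot R_c}{R_c}\bigg|_{u_4}
\end{equation}
both have positive real part.

\subsubsection{Tunneling bound}

Let $M$ be the real matrix that propagates $(R,\dot R)$ from $u_3$ to $u_4$. It has $\det M=1$. Evaluating the Wronskian at $u_4$ gives
\begin{equation}
W=-R_+(u_3)R_c(u_4)\,\mathcal W,\qquad \mathcal W=M_{21}+M_{22}\zeta_1+M_{11}\zeta_2+M_{12}\zeta_1\zeta_2.
\end{equation}
If $u_3=u_4$, then $\mathcal W=\zeta_1+\zeta_2\ne0$ and $I=0$, and nothing more is needed. Otherwise $U<0$ on $(u_3,u_4)$, so all entries of $M$ are positive. The positivity of ${\rm Re}\,\zeta_{1,2}$ and the Cauchy-Schwarz inequality give
\begin{align}
M_{12}|\mathcal W|&=\left|(M_{11}+M_{12}\zeta_1)(M_{22}+M_{12}\zeta_2)-1\right|\nonumber\\
&\ge M_{11}M_{22}-1+M_{12}^2\,|{\rm Im}\,\zeta_1\,{\rm Im}\,\zeta_2|.
\end{align}
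Therefore $|\mathcal W|\ge M_{21}+M_{12}|{\rm Im}\,\zeta_1\,{\rm Im}\,\zeta_2|$. By Eq.~(\ref{eq:flux}), $|{\rm Im}\,\zeta_1|=|K_+|/|R_+(u_3)|^2$, and similarly for $\zeta_2$. The inequality of arithmetic and geometric means now yields
\begin{equation}
|W|^2\ge4|K_+K_c|\,M_{12}M_{21}>0.\label{eq:Wlow}
\end{equation}

Finally, regard $M$ as a function of its end point and write $M_{12}M_{21}=\sinh^2\beta$, so that $M_{11}M_{22}=\cosh^2\beta$. This is the parametrization behind Birkhoff's contraction coefficient for positive matrices \cite{Birkhoff}. The equation of motion gives
\begin{equation}
\frac{d}{ds}(M_{12}M_{21})=M_{22}M_{21}+|U|M_{11}M_{12}\ge2\sqrt{|U|}\,\sinh\beta\cosh\beta .
\end{equation}
Hence $\dot\beta\ge\sqrt{|U|}$, and $\beta\ge I$ at $u_4$. Together with Eqs.~(\ref{eq:PW}) and (\ref{eq:Wlow}), this proves the bound (\ref{eq:bound}).

The exponential rate in this bound is optimal. In the Nariai limit the integral can be done by residues, with the result $I=\pi(\sqrt{\lambda/v_++\alpha_L^2}-|\alpha_L|)$. For large $|\alpha_+|$ and $|\alpha_c|$, Eq.~(\ref{eq:Pabs}) then gives $-P_{abs}\simeq e^{-2I}$.

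\section{Extension to the Kerr-Newman-de Sitter black hole}
\label{sec:KN}

The dyonic KNdS solution is obtained from the expressions of Sec.~\ref{sec:sol} by setting $b=0$ and adding the constant $p^2+q^2$ to $\Delta$. The separated equations keep their form. Equation (\ref{eq:vi}) is unchanged, because it does not involve the constant term of $\Delta$.

The right side of Eq.~(\ref{eq:Dx}) gains the term $(p^2+q^2)/x$. This term is decreasing, so Eq.~(\ref{eq:xa}) still holds. It adds $\eta(p^2+q^2)\ge0$ to the first line of Eq.~(\ref{eq:star}), so that inequality holds too. The difference of the potentials is now
\begin{equation}
\Phi_+-\Phi_c=\frac{q\,\delta\,(r_+r_c-a^2)}{w_+w_c}.\label{eq:dPhiKN}
\end{equation}
The $J$-picture temperatures are again given by Eq.~(\ref{eq:TJ}). Those of the $Q$-picture follow from Eqs.~(\ref{eq:TLR}) and (\ref{eq:dPhiKN}).

No other step of Sec.~\ref{sec:scat} or of the appendices is affected. The Casimir form (\ref{eq:map}) and the absorption probability (\ref{eq:Pabs}) therefore hold for KNdS. So do mode stability and the bound (\ref{eq:bound}), under the conditions (\ref{eq:cases}). For $p=q=0$ we obtain a second proof that the massless scalar on subextremal Kerr-dS has no growing or purely oscillating separated modes \cite{Hintz}.

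\section{Summary}
\label{sec:sum}

The two horizons of a KSdS black hole with $q>0$ always have different electric potentials. The black hole therefore has a $Q$-picture as well as a $J$-picture. In the Nariai limit, whose geometry is fibered over dS$_2$, both pictures reproduce the Bekenstein-Hawking entropy. This count relies on the usual Kerr/CFT prescription and on Cardy's formula, and we have carried it out only in that limit.

The results on scattering need neither assumption. We found the exact temperatures, and we mapped the full radial equation to the Casimir equation at finite separation and frequency. The retarded correlator of a neutral probe has no poles in the closed upper half plane, apart from the constant mode, on any subextremal KSdS or KNdS black hole. The same is true for a probe of any charge on the electric solutions with $r_c-r_+\le r_+-r_-$. In both cases the superradiant gain is at most $1/\sinh^2I$.

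Appendix \ref{app:inst} shows that the statement for charged probes cannot extend to the whole subextremal range. We have not located the exact boundary of the stable region. Massive probes, and the stability of charged probes when $p\neq0$, are also left open.

\appendix

\section{Absence of poles in the upper half plane}
\label{app:uhp}

We pass from real to complex frequencies by a continuity argument, as is usual in proofs of mode stability (see Ref.~\cite{Hintz}). We keep the black hole, $n$ and $g$ fixed, and replace $\lambda$ by $\lambda+\tau$ in the radial equation, with $\tau\ge0$. This preserves Eq.~(\ref{eq:lam}). By Sec.~\ref{sec:corr}, $W(\omega,\lambda+\tau)$ therefore has no real zeros for $\tau>0$.

The Frobenius series show that $W$ is holomorphic in both arguments on a neighborhood of ${\rm Im}\,\omega\ge0$. We first prove that the triples $(\omega,\lambda,\tau)$ for which $W=0$ and ${\rm Im}\,\omega>0$ form a bounded set.

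\emph{Bound on $\omega$.} Write
\begin{equation}
\frac{K^2}{\Delta}-\frac{H^2}{\Delta_\theta\sin^2\theta}=\mathcal N(\omega-\omega_0)^2-\mathcal V,\qquad
\mathcal N=\frac{w^2}{\Delta}-\frac{a^2\sin^2\theta}{\Delta_\theta},
\end{equation}
where $\omega_0$ and $\mathcal V$ are real functions of $(r,\theta)$. The function $\Delta-w$ is decreasing for $x>0$ and negative at $r_+$. Thus $\Delta<w$, and $\Delta\mathcal N\ge w(w-a^2)>0$ on $[r_+,r_c]$. It follows that
\begin{equation}
\omega_0=\frac{w(an\Xi+gqx)-an\Xi\Delta/\Delta_\theta}{\Delta\mathcal N}
\end{equation}
is bounded. At each point, choosing the real $\omega$ for which $K=0$ shows that $\mathcal V\ge0$.

For ${\rm Im}\,\omega>0$, a mode $\Psi=RS$ vanishes as a power at both horizons. Integration by parts, with the measure $\sin\theta\,dr\,d\theta$, gives
\begin{equation}
\int\mathcal N(\omega-\omega_0)^2|\Psi|^2=\int\left[\Delta|\partial_r\Psi|^2+\Delta_\theta|\partial_\theta\Psi|^2+(\mathcal V+\tau)|\Psi|^2\right]\ge0.
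\end{equation}
The imaginary part says that ${\rm Re}\,\omega$ is the mean of $\omega_0$ with weight $\mathcal N|\Psi|^2$. The real part says that $({\rm Im}\,\omega)^2$ is at most the variance. Hence $|\omega|\le\sup|\omega_0|$.

\emph{Bound on $\lambda$ and $\tau$.} Below, $c_1,c_2,\dots$ are constants independent of the mode. The angular operator is a nonnegative self-adjoint operator with compact resolvent, plus the bounded function $(a^2\omega^2\sin^2\theta-2a\omega n\Xi)/\Delta_\theta$. Thus $|{\rm Im}\,\lambda|\le c_1$ and ${\rm Re}\,\lambda\ge-c_1$. It remains to bound $\nu={\rm Re}\,\lambda+\tau$ from above, and we may assume $\nu\ge0$.

Put $R=(r-r_+)^{-i\alpha_+}(r_c-r)^{-i\alpha_c}u$, where $u$ is analytic on $[r_+,r_c]$. Then
\begin{equation}
(\Delta u')'+2\gamma u'+\mathcal Eu=\nu u,\qquad \gamma=iv\,[\alpha_c(r-r_+)-\alpha_+(r_c-r)].\label{eq:u}
\end{equation}
Here $\mathcal E=\gamma'+(\gamma^2+K^2)/\Delta-i\,{\rm Im}\,\lambda$ is uniformly bounded, since $\gamma^2+K^2$ vanishes on both horizons. We multiply Eq.~(\ref{eq:u}) first by $\bar u$ and then by $(\sigma-2r)\bar u'$, and integrate the real parts. In terms of $L^2$ norms on $[r_+,r_c]$,
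\begin{gather}
\int\Delta|u'|^2dr+\nu\|u\|^2\le c_2\|u\|\left(\|u\|+\|u'\|\right),\label{eq:e1}\\
\int\left[\Delta+(\sigma-2r)\left(\tfrac12\Delta'+2\,{\rm Re}\,\gamma\right)\right]|u'|^2dr\le\nu\|u\|^2+c_3\|u\|\,\|u'\|.\label{eq:e2}
\end{gather}
On the right of Eq.~(\ref{eq:e2}) we dropped the nonpositive boundary term $-\nu\delta(|u(r_+)|^2+|u(r_c)|^2)/2$.

Because ${\rm Im}\,\alpha_i\ge0$, the square bracket is at least $\delta|\Delta'(r_i)|/2$ at each end point. Its derivative is uniformly bounded, and $\Delta>0$ in the interior. Adding a large multiple of Eq.~(\ref{eq:e1}) to Eq.~(\ref{eq:e2}) therefore gives $\|u'\|^2\le c_4\|u\|(\|u\|+\|u'\|)$. Thus $\|u'\|\le c_5\|u\|$, and Eq.~(\ref{eq:e1}) bounds $\nu$.

\emph{Continuity.} Suppose that there is a growing mode for some $\tau$. By the bounds above, we can choose one, $(\omega_*,\lambda_*)$, with the largest ${\rm Im}\,\omega$. Let $\lambda_j(\omega)$ be the finitely many angular eigenvalues that tend to $\lambda_*$ as $\omega\to\omega_*$, counted with algebraic multiplicity. The product $\prod_jW(\omega,\lambda_j(\omega)+\tau)$ is symmetric in them, and is therefore holomorphic near $\omega_*$ \cite{Kato}. It is not identically zero, since ${\rm Im}\,\omega_*$ is maximal. By Hurwitz's theorem, a growing mode persists when $\tau$ is slightly increased.

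Now assume that there is a growing mode at $\tau=0$. The supremum $\tau_*$ of the values of $\tau$ that admit growing modes is then positive and finite. By compactness there is a mode at $\tau_*$ with ${\rm Im}\,\omega\ge0$. It cannot be real, because $\tau_*>0$. It cannot be growing, because it would persist beyond $\tau_*$. This contradiction completes the proof.

\section{Instability of small charged black holes}
\label{app:inst}

A charged scalar can be unstable on the Reissner-Nordstr\"om-dS background \cite{Zhu,DS}. We show that the same happens for KSdS and KNdS. Take $p=n=0$, $q>0$, and the lowest angular eigenvalue. This eigenvalue is analytic near $\omega=0$ and is of order $a^2\omega^2$.

To first order in $(\omega,g)$ the radial equation is $\ddot R=0$, and $W=i(K_++K_c)$. By the implicit function theorem, the constant mode continues to a mode with
\begin{equation}
\omega=\omega_1g+O(g^2),\qquad \omega_1=\frac{q(x_++x_c)}{w_++w_c}.
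\end{equation}
For small $g$ the function $\zeta=\dot R/R$ is analytic on $[r_+,r_c]$. It obeys $\zeta'=\lambda-(\zeta^2+K^2)/\Delta$, with $\zeta(r_+)=-iK_+$ and $\zeta(r_c)=iK_c$. To first order in $g$ it is constant and $K_c=-K_+$. To second order we thus have $\zeta^2+K^2=(K-K_+)(K-K_c)$. Integrating between the horizons, we find
\begin{equation}
(w_++w_c)\,{\rm Im}\,\omega=g^2\int_{r_+}^{r_c}\frac{[q-\omega_1(r+r_+)][\omega_1(r+r_c)-q]}{v(r)}\,dr-\delta\,{\rm Re}\,\lambda+O(g^3).
\end{equation}

Now let $l\to\infty$, with $m$, $a$ and $q$ fixed at values for which the asymptotically flat black hole is subextremal. Then $r_c=l+O(1)$ and $\omega_1=q/l+O(l^{-2})$. The integrand stays bounded, and at fixed $r/l$ it tends to $q^2(l-r)/(l+r)$. The integral is therefore $q^2l\,[2\ln2-1+o(1)]$, while $\delta\,{\rm Re}\,\lambda$ contributes $O(1/l)$ to the coefficient of $g^2$. Hence
\begin{equation}
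\lim_{g\to0}\frac{{\rm Im}\,\omega}{g^2}=\frac{q^2}{l}\left[2\ln2-1+o(1)\right]>0 .
\end{equation}
For large $l$, every sufficiently small nonzero probe charge gives a growing mode.

\end{document}
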